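# Persistence and periodicity of rattling in spatially discrete diffusion equations with hysteresis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the diffusion equation on $\mathbb Z$ whose source at each node jumps from $h_1$ to $-h_2$ when the solution first reaches zero. Gurevich and Tikhomirov conjectured that, for the data $-cn^2$, the nodes switch with density $h_1/(h_1+h_2)$, at moments $an^2+O(n)$, and in an eventually periodic pattern if $h_2/h_1$ is rational. We prove the first two statements, with no assumption on the dynamics, when $h_2\ge 2h_1$ and $h_1/c$ is close to $2$. For all $h_1>2c$ and $h_2>0$, we prove all three on an open set of initial states. In the rational case we find the pattern explicitly and show that several stable phases can coexist.

**Key words.** Lattice diffusion, hysteresis, rattling, supercooled Stefan problem.

**AMS subject classification.** 34K31, 47J40, 35B36, 37L60.

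## 1. Introduction

Hoppensteadt and Jäger [6] explained concentric rings in bacterial colonies by a hysteretic growth law. The scalar prototype of their model, $v_\tau=v_{xx}+\mathcal H(v)$, is locally well posed for data that cross the threshold transversally [2]. To describe a tangency, Gurevich and Tikhomirov [3, 4] discretized the space variable. Scaling out the grid size gives
$$\dot u_n=\Delta u_n+\mathcal H(u_n),\qquad n\in\mathbb Z,\tag{1.1}$$
$$u_n(0)=-cn^2.\tag{1.2}$$
Here $\nabla u_n=u_{n+1}-u_n$ and $\Delta u_n=\nabla u_n-\nabla u_{n-1}$. The relay $\mathcal H(u_n)$ equals $h_1$ until the first moment $t_n$ at which $u_n=0$, and equals $-h_2$ from then on. We assume $h_1>2c>0$ and $h_2>0$.

Let $p(n)$ be the number of nodes in $[1,n]$ that ever switch. Simulations in [3, 4] show a microstructure, called *rattling*, and led to three conjectures:
$$p(n)/n\to h_1/(h_1+h_2),\tag{1.3}$$
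$$t_n=an^2+O(n)\quad\text{for the switching nodes},\tag{1.4}$$
$$\text{the pattern is eventually }(p_1+p_2)\text{-periodic if }h_2/h_1=p_2/p_1\text{ in lowest terms}.\tag{1.5}$$

For $h_2=0$, the asymptotics of $t_n$ was derived in [3] from a finite, numerically verifiable hypothesis. For $h_2>0$, the paper [4] derives (1.3) and the value of $a$, assuming (1.4), a separation of the switching moments, and quasi-uniformity of the entire pattern. Removing these assumptions on infinitely many switchings is the problem left open there.

The goal of this paper is to prove that rattling actually occurs for $h_2>0$, for both rational and irrational $h_2/h_1$. The difficulty is that skipped nodes stay close to the threshold, so many of them might later switch together. The proof rests on three observations.

- Near a slow front, at most two nodes can switch almost simultaneously.
- An energy identity for the number of switched nodes forces them to lag behind the macroscopic front on average.
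- This lag pushes the solution below the threshold behind the front.

The Green function representation and the constant $a$ are taken from [3, 4]. The limiting profile was predicted in [3], in connection with Alt's completed relay [1]. Splitting a lattice solution into a regular part and fluctuations caused by single switchings also appears, for a different equation, in Helmers and Herrmann [5].

The paper is organized as follows. Section 2 introduces the macroscopic profile, Section 3 states the results, and Section 4 describes the initial states. Section 5 contains a priori estimates. Section 6 studies a blow-up limit at the front, and Section 7 estimates the lag. The theorems are proved in Section 8. Appendix A collects facts about heat kernels.

## 2. Solutions and the self-similar profile

Dividing $u$, $c$ and $h_2$ by $h_1$, we assume in all proofs that $h_1=1$. Set
$$\gamma=1-2c/h_1,\qquad L=1+h_2/h_1 .$$

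Besides (1.2), we admit negative even data $-cn^2+O(1)$, with a finite symmetric set of relays already switched. The problem is linear between switchings, and the bound $u_n\le-cn^2+\gamma t+O(1)$ allows only finitely many switchings in bounded time. Hence there is a unique solution, which is even, as in [4, Theorem 2.1]. It satisfies $u_n\le0$, because $\dot u_n\le-h_2$ at a contact with the threshold.

Let $\mathcal Y_n(t)$ be the discrete Green function from Appendix A. Let $G(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t}$ and $Y(x,t)=\int_0^tG(x,r)\,dr$. All three vanish for $t<0$. Note that
$$Y_x=\tfrac12\operatorname{erf}(x/2\sqrt t)-\tfrac12\operatorname{sgn}x .$$

The constant $a$ of [4, Section 8] is the unique root of
$$\gamma=\int_{-1}^1G\big(1-y,\,a(1-y^2)\big)\,dy.$$
It tends to $\infty$ as $h_1/c\to2$ and to $0$ as $h_1/c\to\infty$ [4, Theorem 3.1]. The equation also gives $\gamma\le a^{-1/2}$. Define
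$$s(t)=\sqrt{t/a},\qquad \Theta(t)=2a(1+s(t)),\qquad \alpha=\frac1{2\sqrt a},\qquad\theta=\frac1{1+\sqrt\pi\,\alpha e^{\alpha^2}\operatorname{erf}\alpha},$$
$$V(x,t)=-cx^2+\gamma t-\int_{\mathbb R}Y(x-y,t-ay^2)\,dy .$$
The front $s(t)$ needs a time of order $\Theta$ to pass one node.

**Lemma 2.1.** *$V=0$ for $|x|\le s$. For $|x|>s$ we have $V_{xx}=V_t-1\in[-1,-2c]$ and $0\le V_t\le\dot s\,(|x|-s)$.*

*Proof.* The function $V$ is $C^1$ and satisfies $V_t-V_{xx}=\mathbf 1_{|x|>s}$. Its derivative $V_t$ is an even function of $x/\sqrt t$, is caloric off the front, and vanishes on the front by the choice of $a$.

So $V_t=0$ inside. By homogeneity $V=\mathrm{const}\cdot x^2$ there, and $V_{xx}=0$ gives $V=0$. Outside, $V_t=\gamma\big(1-\operatorname{erfc}(|x|/2\sqrt t)/\operatorname{erfc}\alpha\big)$ is concave in $|x|$. Differentiating $V_x(s(t),t)=0$ gives $V_{tx}(s+0,t)=\dot s$. ∎

Thus $-V_t$ is the classical similarity solution of the supercooled Stefan problem.

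## 3. Main results

**Theorem 3.1.** *Let $h_2\ge2h_1$. There is $\varepsilon_0=\varepsilon_0(h_2/h_1)>0$ such that, for $2<h_1/c<2+\varepsilon_0$, the solution of (1.1), (1.2) satisfies, with some $C>0$,*
$$|p(n)-n/L|\le C,\qquad |t_k-ak^2|\le C(1+|k|)\tag{3.1}$$
*for all $n\ge1$ and all switching nodes $k$. Moreover,*
$$-C(1+\sqrt t)\le u_n(t)-h_1V(n,t)\le C-C^{-1}(s(t)-|n|)_+ .\tag{3.2}$$

If $h_2/h_1=p_2/p_1$ in lowest terms, we call $\nu\in\mathbb Z$ an *admissible phase* if
$$\Big|\theta(2\nu+p_1-1)-\frac{p_1+p_2}2\Big|<1.\tag{3.3}$$
We then set
$$\hat k_j=\lfloor Lj-\nu/p_1\rfloor,\qquad \bar d=-\frac{2\nu+p_1-1}{2p_1}<0,\qquad b_*=(1-\theta)\bar d .$$
Note that $\bar d$ is the mean of the periodic sequence $\hat k_j-Lj$.

**Theorem 3.2.** *Let $h_1>2c>0$ and $h_2>0$ be arbitrary. There exist $n_0\in\mathbb N$ and an even sequence $\varphi_n=-cn^2+O(1)$ with the following properties. Let $u$ be any solution of (1.1) with even data satisfying $\sup_n|u_n(0)-\varphi_n|\le h_1$, and with exactly the relays $|n|\le n_0$ switched initially.*

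1. *The estimates (3.1) hold.*
2. *If $h_2/h_1$ is rational and $\nu$ is any admissible phase, then $n_0$ and $\varphi$ can be chosen so that, for all large $j$, the $j$-th positive switching node is $\hat k_j$ and*
$$t_{\hat k_j}=a(Lj+b_*)^2+o(j).$$
*In particular, (1.5) holds.*

**Remark 3.1.** Inequality (3.3) confines $\nu$ to an open interval of length $1/\theta>1$. So an admissible phase always exists, and their number tends to infinity with $h_1/c$. For $h_1=h_2$ they are the integers with $0<\nu<1/\theta$.

**Remark 3.2.** On a grid of size $\varepsilon$, the solution is $\varepsilon^2u_n(\tau/\varepsilon^2)$. By (3.2) it converges to $h_1V$ at the rate $O(\varepsilon)$, and this rate is sharp.

**Remark 3.3.** For the exact data (1.2), we do not prove (1.3) and (1.4) outside the range of Theorem 3.1, and we do not prove (1.5). The numbers $\varepsilon_0$ and $n_0$ come from compactness and are not explicit.

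## 4. Initial states

We treat both theorems together. In each case, for $t\ge t_0$,
$$u_n(t)=-cn^2+\gamma t-\int\mathcal Y_{n-k}(t-t')\,d\lambda(k,t')+\Psi_n+\zeta_n(t),\tag{4.1}$$
where
$$\lambda=\lambda_0+L\sum_{t_k>t_0}\delta_{(k,t_k)} .$$
We also use, for all $t\ge0$,
$$U(x,t)=-cx^2+\gamma t-\int Y(x-k,t-t')\,d\lambda,\qquad z=V-U .$$

**Case P (parabola).** Here $L\ge3$, $a\ge1$, $t_0=0$, $\lambda_0=L\delta_{(0,0)}$ and $\Psi=\zeta=0$. This is problem (1.1), (1.2). The *large parameter* is $a$.

**Case H (two humps).** Here $a$ is fixed and the large parameter is $n_0$. Fix $\ell>0$, and put $b_0=-(1-\theta)\ell/\theta$ and $k(y)=\lfloor(y-\ell)_++\frac12\rfloor$. Define
$$\hat\lambda=2|b_0|\delta_{(0,0)}+\int_0^\infty\big(\delta_{(k(y),ay^2)}+\delta_{(-k(y),ay^2)}\big)dy .$$
Let $s_0=L(n_0-\frac12)+b_0$, $t_0=as_0^2$, $k_0=k(s_0)$, and
$$\lambda_0=\hat\lambda|_{t'\le t_0}+L\delta_{(k_0,t_0)}+L\delta_{(-k_0,t_0)} .$$
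The total mass of $\lambda_0$ is $L(2n_0+1)$. Let $\Psi$ be the even sequence that vanishes for $|n|\ge k_0$ and satisfies
$$\nabla\Psi_n=\lambda_0(\{k>n\})-L(n_0-n)_+,\qquad n\ge0.$$
Finally, $\zeta$ solves $\dot\zeta=\Delta\zeta$ with even data, $|\zeta_n(t_0)+C_*|\le1$, where $C_*$ is chosen in Lemma 4.2.

Since $\Delta\Psi_n=L\mathbf 1_{|n|\le n_0}-\lambda_0(\{k=n\})$, formula (4.1) solves (1.1) with the relays $|n|\le n_0$ switched at $t_0$. The sequence $\varphi$ in Theorem 3.2 is $u(t_0)$ for $\zeta\equiv-C_*$. The shift of time by $t_0$ does not affect that theorem.

Below, $C_0$ denotes constants that depend only on $L$ in case P, and only on $L,a,\ell,\nu$ in case H. We have $\nabla\Psi_n\ge L$ for $n_0\le n<k_0$, and $\nabla\Psi_n=(L-1)n+O(1)$ for $0\le n\le n_0$. Hence
$$\Psi_n\le C_0-\tfrac L2(k_0-|n|)_+ .\tag{4.2}$$

We need two properties of $Y_x$. First, for $K\ge1$ and $|k-y|\le K$,
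$$|Y_x(x-k,r)-Y_x(x-y,r)|\le\mathbf 1_{|x-k|\le K}+C_0K(1+r)^{-1/2}.\tag{4.3}$$
Second, $(x-y)/\sqrt{s^2-y^2}$ has at most one critical point in $y$. Therefore
$$y\mapsto Y_x(x-y,t-ay^2)\ \text{ has total variation at most }3.\tag{4.4}$$

**Lemma 4.1.** *Let $\hat z$ be defined as $z$, with $\hat\lambda$ in place of $\lambda$. Then $|\hat z-z^*|\le C_0$, where $z^*\ge0$ and $z^*=0$ for $|x|\ge s$.*

*Proof.* For $y\ge\ell$, the difference $y-k(y)-\ell$ is periodic with mean zero. Linearize $Y$ in the displacement $y-k(y)$ using (4.3), and integrate the periodic part by parts using (4.4). Up to a bounded error, this gives
$$z^*=2|b_0|Y(x,t)+\ell\int_0^s\big[Y_x(x-y,t-ay^2)-Y_x(x+y,t-ay^2)\big]dy .$$
This function solves $z^*_t-z^*_{xx}=(2\ell/\theta)\delta_0-\ell(\delta_s+\delta_{-s})$ with zero initial data. By the definition of $\theta$, so does
$$\mathbf 1_{|x|<s}\,\frac\ell\theta\int_{|x|}^s\Big(1-(1-\theta)\frac{\operatorname{erf}(y/2\sqrt t)}{\operatorname{erf}\alpha}\Big)dy\ \ge 0 .$$
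Hence the two functions coincide. ∎

**Lemma 4.2.** *There are $\delta_0>0$ and $C_*$ such that, if the parameter is large, no node switches on $(t_0,t_0+\delta_0\Theta(t_0)]$. In case H, also $u_n(t_0)<0$ for all $n$.*

*Proof.* By (A.1), $\mathcal Y_n(r)\ge\sqrt{r/\pi}-|n|/2-C_0$.

In case P, while $s\le1/2$, we get $u_n\le C_0-(L/\sqrt\pi-\frac12)\sqrt t$. This is negative for $t\ge C_0$. For bounded $t$ and $n\ne0$, we have $u_n\le-c+\gamma t<0$.

In case H, put $r=t-t_0$. The $\hat\lambda$-mass of the time interval $(t_0,t]$ is at most $C_0\delta_0$. Lemmas 2.1 and 4.1, with (4.2) and (A.1), give
$$u_n\le C_0-C_*-\tfrac L2\big||n|-k_0\big|+C_0\delta_0\sqrt r-L\mathcal Y_{|n|-k_0}(r).$$
This is negative if $\delta_0$ is small and $C_*$ is large. ∎

## 5. Elementary estimates

Define
$$M(t)=s(t)-\tfrac12\lambda(\{t'<t\}),\qquad D_t(x)=x-\tfrac12\lambda(\{|k|\le x,\ t'<t\}),\quad x\ge0 .$$

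**Condition 5.1** (with parameters $K\ge1$ and $T>t_0$). We have $\big||k|-s(t')\big|\le K$ on $\operatorname{supp}\lambda\cap\{t'<T\}$, and $|M|\le K$ on $[0,T]$.

We assume this condition in Sections 5–7. Constants $C$ may depend on $K$ and on the length $W$ introduced below. They never depend on $T$ or on the large parameter.

**Lemma 5.1.** *The following holds up to the moment $T$.*

1. *For $t\ge t_0$, $u_n=U(n,t)+\Psi_n+O(1)$. If $t>t_0$ and $\lambda$ has no mass in the time interval $(t-\delta\Theta,t)$, with $\delta>0$ fixed, then, as $\Theta\to\infty$,*
$$\nabla u_n=U_x(n+\tfrac12,t)+\nabla\Psi_n+o(1),\qquad\dot u_n=U_t(n,t)+o(\Theta^{-1/2}),\qquad U_{tt}=O(\Theta^{-3/2}).$$
2. *$|D_t|\le C$ on $[0,s(t)]$, $|z_x|\le C$, and $|z(x,t)-z(x,t')|\le C|t-t'|^{1/2}$.*
3. *$-C\le z(s(t),t)\le C\sqrt{\Theta(t)}$. Moreover, $|z(s(t),t)|\le C$ at switching moments and for $t\le t_0$.*

*Proof.* 1. The $\lambda$-mass of the time interval $[t-r,t)$ is at most $C(1+r/\Theta)$, and $t\le s\Theta$. Hence $\int_{t'<t}(1+t-t')^{-1/2}d\lambda\le C$. In the presence of a gap we also have
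$$\int_{t'<t}(t-t')^{-1}d\lambda\le C\Theta^{-1}\log(2+s),\qquad\int_{t'<t}(t-t')^{-3/2}d\lambda\le C\Theta^{-3/2},$$
and $\nabla\zeta=O(\Theta^{-1/2})$, $\dot\zeta=O(\Theta^{-1})$. Now apply (A.1).

2. The difference $D_t(x)-M(ax^2)$ is bounded by the mass carried by the nodes within distance $K$ of $x$.

To estimate $z_x$, move each mass from $(k,t')$ to $(\pm s(t'),t')$. By (4.3) this changes $z_x$ by $O(1)$. What remains is
$$-\int\big[Y_x(x-s(t'),t-t')+Y_x(x+s(t'),t-t')\big]\,dM(t'),$$
which is bounded by (4.4) and an integration by parts.

Finally, $z_t$ is the $x$-derivative of a bounded function. Averaging over an interval of length $|t-t'|^{1/2}$ gives the Hölder estimate.

3. For $t\le t_0$ use Lemma 4.1. For $t\ge t_0$, the lower bound follows from $u_n\le0$ at $n=\lceil s\rceil+1$. The bound at a switching moment follows from $u_k(t_k)=0$. Since $|M|\le K$, the last switching moment (or $t_0$) lies within $C\Theta$ of $t$, so item 2 gives the upper bound. ∎

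Next we separate the slow part of $z$. Fix an integer $W$ and put
$$\bar D(x)=\frac1W\int_{x-W}^xD_T(y)\mathbf 1_{y\ge1}\,dy .$$
Let $B=0$ while $s\le1$. Afterwards, let $B$ solve
$$B_t=B_{xx}\quad(0<x<s),\qquad B(0,t)=0,\qquad B_x=\dot s\,(\bar D(s)-B)\ \text{ at }x=s .$$
Set $b(t)=B(s(t),t)$.

**Lemma 5.2.**

1. *$|b(t)|\le(1-\theta)\sup_{x\le s(t)}|\bar D(x)|$ and $|B_x|\le C\dot s$.*
2. *In case P, $|b|\le C/a$. In case H, $b(t)-b(t')=O(\Theta^{-1/2})$ if $s(t)-s(t')$ is bounded.*
3. *In case H, if $\bar D$ is eventually constant, then $b\to(1-\theta)\bar D$. A bounded change of $\bar D$ on an interval of bounded length changes $b$ by an amount that tends to zero, uniformly in $t$, as the interval moves to infinity.*

*Proof.* The function $(1-\theta)\operatorname{erf}(x/2\sqrt t)/\operatorname{erf}\alpha$ satisfies the equation and the boundary conditions with $\bar D=1$. The function $\dot s\,e^{(s^2-x^2)/4t}$ is positive and caloric, tends to zero, and satisfies the condition at $x=s$ with $\bar D=0$. Comparison with these two functions gives item 1 and the first assertion of item 3. Here we use that $B_x$ extends to an even caloric function with boundary values $O(\dot s)$.

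In case P, $|b|\le Cs\dot s=C/(2a)$. In case H, $b$ differs by $O(\dot s\sqrt\Theta)$ from the mean of $B$ over an interval of length $\sqrt\Theta$ next to the front. That mean has time derivative $O(\dot s/\sqrt\Theta)$. This proves item 2.

The last assertion follows by linearity. Use item 2 while the front crosses the interval, and the maximum principle afterwards. ∎

Define
$$d(x,t)=z(x,t)-\mathbf 1_{|x|<s}\int_{|x|}^{s}\big(B(y,t)-D_T(y)\big)dy .$$
Direct differentiation gives
$$d_t-d_{xx}=\dot s\,(D_T-\bar D)(s)\,\mathbf 1_{|x|<s}+\rho_t,\tag{5.1}$$
where
$$\rho_t=\int_{t'<t}\delta_k\,d\lambda-\int_{t'<T,\ |k|<s}\delta_k\,d\lambda+(b-D_T(s))(\delta_s+\delta_{-s}).$$
The measure $\rho_t$ is even, has bounded variation and total mass $2(b-M)$, and is supported within distance $K$ of $\pm s$.

Outside these two strips, $d$ is caloric in the outer region, and $d-\int_0^s(D_T-\bar D)$ is caloric in the inner one. The last integral is bounded. So Lemma 5.1 and the maximum principle give
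$$-C\le d\le C\sqrt{\Theta(t)},\qquad\text{and}\quad|d|\le C\ \text{ for }t\le t_0 .\tag{5.2}$$

**Proposition 5.1.** *Suppose $b(t)-\bar D(s(t))\ge\kappa>0$ whenever $s_1\le s(t)\le s(T)$. Then, with $C$ depending also on $\kappa$ and $s_1$,*
$$z\ge\tfrac\kappa2(s-|x|)_+-C,\qquad u_n\le C-\tfrac\kappa2(s-|n|)_+-c(|n|-s)_+^2 .$$

*Proof.* Put $A=2e^{\alpha^2}$ and $\Xi=\dot s\,s^{-1/A}(Ae^{-x^2/4t}-1)$. In the region $|x|<s$, the function $\Xi$ is supercaloric and $\Xi\ge\dot s\,s^{-1/A}$, while $\kappa\dot s$ is subcaloric.

The boundary values of $-B_x$ are $\dot s(b-\bar D)$. Hence $-B_x\ge\kappa\dot s-C\Xi$ for $s\ge1$. So $-B_x\ge\kappa\dot s/2$ once $s\ge C$.

The function $\int_{|x|}^s(B-\bar D)\,dy$ has time derivative $-B_x$ and vanishes on the front. It is therefore at least $\frac\kappa2(s-|x|)-C$. It differs from $z-d$ by a bounded amount. Now use (5.2), (4.2) and Lemmas 2.1 and 5.1. ∎

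## 6. Asymptotics near the front

Fix $K$ and $W$. Consider a sequence of solutions whose large parameter tends to infinity, and moments $t_i\in[t_0+\delta_0\Theta(t_0),T]$. In case H we may instead fix the solution and let $t_i\to\infty$. Write $s_i=s(t_i)$ and $\Theta_i=\Theta(t_i)\to\infty$, and rescale:
$$t=t_i+\Theta_i\tau,\qquad x=s_i+\sqrt{\Theta_i}\,\eta,\qquad\tau\le0 .$$
By Section 5 we may pass to a subsequence along which all of the following converge.

- $s_i/\sqrt{\Theta_i}\to\sigma\in[0,\infty]$, $(t_0-t_i)/\Theta_i\to\tau_*\in[-\infty,0)$, and $b(t)\to b$, a constant.
- $s(t)-s_i\to S(\tau)$. The function $S$ is concave, $S'\ge1$, and $S'\le3$ where $s\ge s_i/2\ge1$. In case H, $S(\tau)=\tau$ and $\sigma=\infty$.
- The fractional part of $s_i$ converges, and so does the pattern at bounded distance from $s_i$.
- The switching moments $t_k\le t_i$, $t_k<T$, of the positive nodes converge to a discrete set $\{\tau_j\}$. The $m_j$ nodes with limit $\tau_j$ form a *cluster*, called *simple* if $m_j=1$. If $\tau_*$ is finite, the atoms of $\lambda_0$ at $t_0$ form an *initial cluster* at $\tau_*$. It has weight $\frac12$ in case P and $1$ in case H, and contains nothing else by Lemma 4.2.
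- $M-b\to\mu$ and $d/\sqrt{\Theta_i}\to w$. Both are set equal to zero for $\tau<\tau_*$.

The function $w$ is bounded, nonnegative, and even about $\eta=-\sigma$. By (5.1),
$$w_\tau-w_{\eta\eta}=-\mu(\tau)(\delta_0+\delta_{-2\sigma}),\qquad d\mu=dS-L\sum m_j\delta_{\tau_j}\quad(\tau\ge\tau_*).\tag{6.1}$$
The second delta function is absent if $\sigma=\infty$. Put
$$Z(\tau)=w(0,\tau),\qquad \mu_j=\mu(\tau_j-0),\qquad \Gamma(r)=G(0,r)+G(2\sigma,r).$$
By Lemma 5.1, $Z(\tau_j)=0$.

Let $q_j^\pm=\pm w_\eta(\pm0,\tau_j)$, with $q_j^-=0$ if $\sigma=0$. The jump relation for (6.1) gives $q_j^++q_j^-=\mu_j$. On each side of the front, $w$ is the Poisson integral of $Z\ge0$. So Lemma A.1 gives
$$0\le q_j^-\le1.9\,q_j^+,\qquad q_j^-=q_j^+\ \text{ if }\sigma=\infty,\qquad w(\pm y,\tau_j)\le q_j^\pm y,\tag{6.2}$$
where $y\ge0$, and $y\le\sigma$ for the minus sign.

Let $\Lambda=L\sum m_l\delta_{\tau_l}$, to which we add Lebesgue measure on $(-\infty,\tau_*)$ in case H. Define
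$$Z_j(\tau)=Z(\tau)-L\sum_{l\ge j}m_l\int_0^{(\tau-\tau_l)_+}\Gamma(r)\,dr .$$
Passing to the limit in $U_{tt}=-\int G_t\,d\lambda$, whose tails are uniformly small, we obtain
$$Z_j''(\tau)=\int_{\tau'<\tau_j}\Gamma'(\tau-\tau')\,d\Lambda(\tau')<0,\qquad\tau>\tau_{j-1}.\tag{6.3}$$
Indeed, with $v=\sigma^2/r$, we have $2r\Gamma'(r)=G(0,r)\big((2v-1)e^{-v}-1\big)<0$.

For a noninitial cluster, let $t^0$ be its earliest switching moment.

**Lemma 6.1.** *Every node $k$ of a noninitial cluster satisfies $u_k(t^0)=o(\Theta_i^{-1/2})$. Moreover, $m_j\le2$.*

*Proof.* 1. By (6.3), $Z$ is strictly concave between its zeros $\tau_{j-1}$ and $\tau_j$. Hence $\omega=-Z'(\tau_j-0)>0$.

Let $u^0$ be given by (4.1) with the switchings from $t^0$ on omitted. At bounded distance from $s_i$ we have $U/\sqrt{\Theta_i}\to-Z$. The rescaled second time derivatives are bounded after a gap, by Lemma 5.1. So, for bounded $n-s_i$ and $t-t^0=o(\Theta_i)$,
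$$\dot u_n^0(t)=(\omega+o(1))\Theta_i^{-1/2}.\tag{6.4}$$

2. Let $k'$ switch at $t^0$, and let $k$ switch at $t^0+r$, where $r=o(\Theta_i)$. Then
$$0=u_k(t^0+r)\le u_k(t^0)+Cr\Theta_i^{-1/2}-L\mathcal Y_{k-k'}(r).$$
Since $u_k(t^0)\le0$, we get $\mathcal Y_{k-k'}(r)\le o(\sqrt r)$. The difference $k-k'$ is bounded, so $\mathcal Y_{k-k'}(r)/\sqrt r$ is bounded below when $r$ is bounded below. Thus $r\to0$, and $u_k(t^0)=o(\Theta_i^{-1/2})$.

3. Suppose the cluster contains $k_1<k_2<k_3$. Let $\chi_n\ge0$ vanish outside $(k_1,k_3)$, be linear on $[k_1,k_2]$ and $[k_2,k_3]$, and equal $(k_2-k_1)(k_3-k_2)$ at $k_2$. Then
$$\sum\chi_n\Delta u_n(t^0)=\sum u_n(t^0)\Delta\chi_n=o(\Theta_i^{-1/2}).$$
By (1.1) and (6.4),
$$\sum\chi_n\mathcal H(u_n)(t^0-0)=\Big(\omega\sum\chi_n+o(1)\Big)\Theta_i^{-1/2}.$$
The right-hand side is positive and tends to zero. The left-hand side takes values in a finite set depending only on $K$ and $L$. This is a contradiction. ∎

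**Lemma 6.2.** *At the moment $t^0$, for $n\ge0$ with $n-s_i$ bounded,*
$$\nabla u_n=s-n-\tfrac12-q_j^+-L\,\#\{k>n:\ k\text{ switched before }t^0\}+o(1),\tag{6.5}$$
$$\nabla u_n\ge b-D_{t^0}(n+\tfrac12)-o(1).\tag{6.6}$$

*Proof.* Put $x=n+\frac12$ and $x'=s_i+\eta\sqrt{\Theta_i}$, where $0<\eta\le1$. Integrating the equations for $U$ and $V$ in the space variable gives
$$U_x(x)=s-x-\lambda(\{k>x,\ t'<t^0\})-z_x(x')+\int_x^{x'}z_t\,dy+o(1).$$
Before $t^0$ there is a gap of order $\Theta_i$. On it, $U$ oscillates by $O(\sqrt{\Theta_i})$ and $U_{tt}=O(\Theta_i^{-3/2})$. Hence $z_t=O(\Theta_i^{-1/2})$, and the integral is $O(\eta)$.

Average over $\eta\in(\eta_0,2\eta_0)$, let $i\to\infty$, and then let $\eta_0\to0$. The term $z_x(x')$ becomes $q_j^+$.

In case H, $\nabla\Psi_n=\lambda_0(\{k>n\})\ge0$, so Lemma 5.1 gives (6.5). The same formula reads $U_x=M-q_j^+-D_{t^0}+o(1)$. Since $M-q_j^+\to b+q_j^-\ge b$, we obtain (6.6). ∎

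For a node $k$ of the cluster, let $n_k$ be the number of previously switched nodes to its right, and let $\xi_k=\lim\nabla u_{k-1}(t^0)$. Lemma 6.1 and $u\le0$ give $\xi_k\ge0$. By (6.5), the *lag* of $k$ is
$$e_k:=\lim\,(s(t_k)-k)=q_j^+-\tfrac12+Ln_k+\xi_k\ \ge\ q_j^+-\tfrac12 .\tag{6.7}$$

**Lemma 6.3.** *We have $w\le C_0$ and $|\mu|\le C_0$, with $C_0$ independent of $K$ and $W$. Let $1\le y\le s_i/2$, and in case H let $s_i-y\ge s_0$. Then, over the window $-y\le S<0$,*
$$\int\mu\,dS=O(\sqrt y),\qquad L\sum m_j=y+O(1),\qquad\sum m_j\mu_j=\frac L2\sum m_j^2+O(\sqrt y),\tag{6.8}$$
*with constants $C_0$.*

*Proof.* 1. By (6.2), $w(\cdot,\tau_j)$ lies below the piecewise linear function, even about $-\sigma$, that vanishes at $0$ and has one-sided slopes $q_j^+$ and $-q_j^-$ there. The second derivative of this function is at most $\mu_j(\delta_0+\delta_{-2\sigma})$.

Up to the next cluster, $\mu(\tau_j+r)\ge\mu_j-2L+r$. Duhamel's formula and $G(0,\cdot)\le\Gamma\le2G(0,\cdot)$ therefore give
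$$Z(\tau_j+r)\le\int_0^r\Gamma(r-r')(2L-r')\,dr'\le\pi^{-1/2}\big(4Lr^{1/2}-\tfrac23r^{3/2}\big)\le C_0 .$$
Hence $w\le C_0$. Also $\mu\ge-2L$, because $\mu_j\ge0$.

2. It suffices to bound $\mu$ from above at $\tau=0$, since any moment can serve as $t_i$. If $s_i\le4$, then $\mu\le4$. Otherwise $\mu\ge\mu(0)-3$ on $[-1,0]$, and
$$0\le Z(0)\le C_0-(\mu(0)-3)\int_0^1\Gamma .$$
Thus $\mu\le C_0$. This also gives the second relation in (6.8).

3. Test (6.1) with a nonnegative cutoff in $\eta$ of width $\sqrt y$, equal to $1$ at the origin. This shows that the integral of $\mu$ over any time interval of length at most $y$ is $O(\sqrt y)$. Since $S'$ is monotone and bounded in the window, the first relation follows.

The increment of $\mu^2/2$ over the window is bounded, and it equals
$$\int\mu\,dS-\sum\big(Lm_j\mu_j-\tfrac12L^2m_j^2\big).$$
This gives the third relation. ∎

**Lemma 6.4.** *In case H, for each $\delta>0$ there is $N$, independent of $K$ and $W$, such that $|q_j^+-L/4|\le\delta$ whenever the $N$ clusters preceding $\tau_j$ are simple.*

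*Proof.* 1. Put $g_l=\tau_{l+1}-\tau_l\le C_0$. The function $Z$ vanishes at $\tau_{l-1},\tau_l,\tau_{l+1}$. Take its second divided difference and use (6.3). For a simple cluster $l$ we get
$$L=\int_{\tau'\le\tau_{l-1}}\Phi\Big(\frac{g_{l-1}}{g_l},\frac{\tau_{l-1}-\tau'}{g_l}\Big)d\Lambda(\tau'),\tag{6.9}$$
where
$$\Phi(g,y)=\frac1{\sqrt{y+g}+\sqrt y}-\frac1{\sqrt{y+g+1}+\sqrt{y+g}} .$$
The function $\Phi$ is positive, decreases in $y$, and is $O(y^{-3/2})$.

Divide (6.9) by $\sqrt{g_l}$. The left-hand side then decreases in $g_l$ and the right-hand side increases, so the past determines $g_l$ uniquely. We also get $g_l^{-1/2}\le C_0(1+g_{l-1}^{-1/2})$. Since $\mu$ is bounded, any $C_0$ consecutive gaps include one of length at least $1/C_0$. Hence the gaps are bounded below, apart from boundedly many at the start of a string of simple clusters.

2. If the lemma fails, we let $N\to\infty$, translate, and pass to a limit. We obtain simple clusters infinite to the left, satisfying (6.9) and the bounds of Lemma 6.3. It suffices to show that all their gaps equal $L$. Indeed, $\mu$ has mean zero, so then $\mu_j=L/2$ and $q_j^+=L/4$.

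Set $F(g)=\sum_{n\ge0}\Phi(g,n)$. Telescoping gives $F(1)=1$ and
$$F'(g)=\frac1{2\sqrt g}-\sum_{n\ge0}\frac1{2\sqrt{n+g}\,(\sqrt{n+g}+\sqrt n)^2}.$$
The term $n=0$ equals $g^{-3/2}/2$. So $F'<0$ for $g\le1$, and also for $g$ slightly larger than $1$.

Suppose $g_l\to\sup g$ and $g_{l-1}/g_l\to g\le1$ along a sequence of indices. Then (6.9) gives $1\ge F(g)$, so $g=1$. Thus there are arbitrarily long strings of gaps close to the supremum. Since $\mu$ is bounded, the supremum equals $L$.

It follows that $\mu_l$ is monotone and bounded, so $g_l\to L$ as $l\to-\infty$. Suppose the infimum of $g_l$ over a remote half-line is less than $L$, and take the first index attaining it. There (6.9) gives $1\le F(g)$ with $g$ slightly larger than $1$, which is impossible. Hence $g_l=L$ on that half-line, and everywhere by uniqueness. ∎

## 7. Asymptotics for the mean lag

In case H with irrational $L$ we take $\ell=1$. In case H with rational $L$ we need some preparation.

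Number the positive switched nodes in the order of switching, starting with $1,\dots,n_0$. Put $\beta=b+q^+-\frac L2+\frac12$, where $q^+$ belongs to the current cluster. Just before the $j$-th switching, $s=b+2q^++L(j-\frac12)+o(1)$. So (6.5) becomes
$$\nabla u_n=Lj'+\beta-(n+1)+o(1),\tag{7.1}$$
where $j'-1$ is the number of switched nodes in $[1,n]$.

For $b=b_*$ and $q^+=L/4$, condition (3.3) says exactly that $-\nu/p_1<\beta<(1-\nu)/p_1$. Choose $0<\delta<\min(|b_*|,\theta|\bar d|/8)$ so that this remains true for $|b-b_*|\le2\delta$ and $|q^+-L/4|\le\delta$. In that range,
$$\hat k_j<Lj+\beta<\hat k_j+1\quad\text{for all }j.\tag{7.2}$$

Suppose $\tau_*$ is finite and all clusters before $\tau_j$ are simple. Then $Z=-\Gamma*\mu$, and each cluster is the first zero of $Z$ after the previous one. So $q_j^+$ is a term of a fixed sequence depending only on $L$. Choose $\ell$ so that $|b_0-b_*|\le\delta$ and the sum of $b_0$ with any term of this sequence is irrational.

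**Condition 7.1** (only in case H with rational $L$; $R$ is a parameter). Before the moment $T$, distinct positive nodes switch at moments at least $1$ apart. The $j$-th node is $\hat k_j$ whenever it switches with $s\ge s_0+R$.

In this case we take $W$ divisible by $p_1+p_2$. Then $\bar D$ equals $b_0/(1-\theta)$ before $s_0$ and $\bar d$ after $s_0$, except on three intervals of bounded length. By Lemma 5.2, for fixed $R$ and large $n_0$,
$$|b(t)-b_*|\le2\delta\qquad(t_0\le t\le T).\tag{7.3}$$

**Proposition 7.1.** *There are $\kappa>0$, $C_0$, $W$ and $K_0$, independent of $K$ and $R$, with the following property. Assume Condition 5.1 and, where it applies, Condition 7.1. If the parameter is large enough, depending on $K$ and $R$, then:*

1. *$|M-b|\le C_0$ on $[t_0,T]$.*
2. *$\int_{s-W}^s(b(t)-D_t(x))\,dx\ge\kappa W$ whenever $s_1\le s=s(t)\le s(T)$. Here $s_1=2W$ in case P, and $s_1=s_1(K)$ in case H.*
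3. *$\big||k|-s(t_k)\big|\le K_0$ whenever $t_0<t_k<T$.*

*Proof.* It suffices to prove the statements, with some margin, in every limit from Section 6. Item 1 follows from Lemma 6.3, and for $t\le t_0+\delta_0\Theta(t_0)$ from Lemmas 4.2 and 5.2.

By (6.7), all switchings satisfy $k\le s(t_k)+1$. Since $D_t(x)$ decreases in $t$, for bounded $s(t)-x\ge0$ we get
$$D_t(x)\le D_{ax^2}(x)\le M(ax^2)+C_0\le b(t)+C_0 .\tag{7.4}$$

**1.** Take a window as in Lemma 6.3, and let $\pi$ be the projection onto $[s_i-y,s_i]$. The definitions of $D$ and $M$ give
$$\int_{s_i-y}^{s_i}(b-D_{t_i})\,dx=-\int\mu\,dS+\int_{k>0,\ t'<t_i}\big[\pi(s(t'))-\pi(k)\big]d\lambda+o(1).\tag{7.5}$$
We claim that, for some $\kappa>0$,
$$\int_{s_i-y}^{s_i}(b-D_{t_i})\,dx\ge2\kappa y-C_0\sqrt y-o(1).\tag{7.6}$$
The first term on the right of (7.5) is $O(\sqrt y)$. Masses created before the window or within $C_0$ of its ends contribute at least $-C_0$. It remains to sum the lags.

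**2. Case P, and case H with $L>2$.** Away from the ends, each node gives $\pi(s(t_k))-\pi(k)\ge q_j^+-\frac12$ by (6.7). By (6.2), $q_j^+\ge\mu_j/2.9$ in case P and $q_j^+=\mu_j/2$ in case H. So (6.8) gives (7.6), with
$$2\kappa=\frac L{5.8}-\frac12>0\quad\text{and}\quad2\kappa=\frac L4-\frac12>0,$$
respectively.

**3. Case H with rational $L$.** Apart from the last one, all clusters are simple. By Lemma 6.4, all but $N$ of them have $|q^+-L/4|\le\delta$.

For these, (7.1), (7.2) and $\xi_k\ge0$ show that the $j$-th node is at most $\hat k_j$. It switches at $s\ge Lj+b-2\delta$. The mean of the resulting lower bounds for the lag is $b-\bar d-2\delta\ge\theta|\bar d|/2$. This gives (7.6).

**4. Case H with irrational $L<2$.** Put $r=1/(L-1)$. Among the nodes switching in the window, let $\mathcal A$ consist of those in $(s_i-y+1,s_i]$, and let $n'$ be the number of the others. Let $n''$ be the number of double clusters.

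All but boundedly many of those $n'$ nodes lie to the left of the window, and each gives $s(t_k)-(s_i-y)$. Since $\mu$ is bounded, at most $C_0(1+x)$ of these numbers are smaller than $x$. Their sum is therefore at least $n'^2/C_0-C_0$.

The nodes of $\mathcal A$ give their full lags. By (6.7) and (6.8),
$$\sum_{\mathcal A}e_k=\Sigma-\frac{r-1}{4r}\,\#\mathcal A+O(n'+\sqrt y),\qquad\Sigma=\frac L2n''+\sum_{\mathcal A}(Ln_k+\xi_k).$$

Cut the window into blocks, each made of one node outside $\mathcal A$ followed by $\rho\ge0$ nodes of $\mathcal A$. Let $k\in\mathcal A$ have $l$ predecessors from $\mathcal A$ in its block. There are two possibilities.

- All $l$ predecessors belong to earlier clusters. Then (6.5) gives $\nabla u_{k-1-l'}\to\xi_k-l'/r$ for $0\le l'\le l$. Summing and using $u_{k-1-l}\le0$, we get $\xi_k\ge l/(2r)$.
- Otherwise, $k$ is the right node of a double cluster, or $k$ is counted in $n_{k'}$ for a predecessor $k'$. So $k$ accounts for its own summand of size at least $L/2>1/2$ in $\Sigma$.

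Hence $\Sigma\ge\sum_{\text{blocks}}f(\rho)$, where $f(\rho)=\sum_{0\le l<\rho}\min(l,r)/(2r)$. We have
$$f(\rho)-\frac{r-1}{4r}\rho\ \ge\ \frac{\rho-r}4+\frac{\operatorname{dist}(r,\mathbb Z)^2}{4r}.$$
Indeed, for $\rho\le r+1$ the left-hand side equals $\frac{\rho-r}4+\frac{(\rho-r)^2}{4r}$, and each further step adds $\frac14+\frac1{4r}$ to it.

Since $\#\mathcal A=y/L-n'+O(1)$, there are at least $(1-1/L)y-C_0$ blocks, and $\sum(\rho-r)=O(1+n')$. The terms $O(n')$ are absorbed by $n'^2/C_0$. As $r$ is irrational, (7.6) follows.

**5.** In case H it remains to treat windows that reach into $x\le s_0$. For $1\le x\le\min(s(t),s_0)-\ell-1$, the definition of $\hat\lambda$ gives
$$D_t(x)\le x-\lfloor x\rfloor-\tfrac12+b_0-\ell .$$
By Lemma 5.2, $b\ge b_0-\ell/2$ when $s_1(K)\le s\le s_0+W$. So such a part of a window, of length $y$, contributes at least $\ell y/2-C_0$. A remaining part of length less than $1$ is covered by (7.4).

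Decreasing $\kappa$ if necessary and taking $W$ large, we obtain item 2. The constants $\kappa$ and $C_0$ do not depend on $W$, so this choice is not circular.

**6.** Let $k>0$ switch at $t_i$, and suppose $k<n=\lfloor s_i\rfloor$. Summing (6.6) and using Lemma 6.1, we get
$$\int_k^n(b-D_{t^0})\,dx\le u_n(t^0)-u_k(t^0)+o(1)\le o(1).$$
Cut $[k,n]$ into intervals of length $W$, starting from the right and leaving a remainder of length at most $2W$. By item 2 and the monotonicity of $D_t$ in $t$, each full interval contributes at least $\kappa W-o(1)$. By (7.4), the remainder contributes at least $-2WC_0$. Hence $n-k$ is bounded independently of $K$, which proves item 3. ∎

## 8. Proof of the main results: Theorems 3.1 and 3.2

**1.** Choose $K_1\ge K_0$ that also bounds $\big||k|-s(t')\big|$ on $\operatorname{supp}\lambda_0$. If all lags are at most $K_1$ in modulus and $|M|\le K_2$, then $|D_T|\le K_2+C_1$, where $C_1$ does not depend on $K_2$. Choose $K_2$ larger than $|M|$ on $[0,t_0+\delta_0\Theta(t_0)]$ and such that
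$$(1-\theta)(K_2+C_1)+C_0<K_2 .\tag{8.1}$$
In case P this can be done uniformly in $a\ge1$.

Let $T$ be the supremum of the moments up to which these two bounds hold, together with Condition 7.1 where it applies. Then $T>t_0$. We show that $T=\infty$ if the parameter is large. Suppose $T<\infty$.

Since $D_T\le D_t$, item 2 of Proposition 7.1 gives $b-\bar D(s)\ge\kappa$ for $s\ge s_1$. By Proposition 5.1, every node switching at $T$ lies within a bounded distance of $\pm s(T)$. Hence Condition 5.1 holds for some $T'>T$ such that no switching occurs in $(T,T']$. Its constant $K'$ is independent of $R$ and of the large parameter.

**2.** In case H with rational $L$, we show that Condition 7.1 holds up to $T'$. Take $R=2K'+2+C_0N$, with $N$ from Lemma 6.4 and $C_0$ large. If the condition fails for arbitrarily large $n_0$, pass to the limit of Section 6 with $t_i=T$. All earlier clusters are simple. The bound (7.3) remains valid, because $\bar D$ changes only on an interval of bounded length.

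Suppose first that $s(T)<s_0+R$. Then $b=b_0$, and the failure means that the last cluster contains two nodes. Summing (7.1) between them and using Lemma 6.1, we find that $\beta$ is rational. This contradicts the choice of $\ell$.

Suppose now that $s(T)\ge s_0+R$. Then (7.2) applies to the last cluster, and to every earlier cluster containing a node to the right of $s(T)-K'$.

By (7.1), a node that is the $j'$-th positive switched node from the left when it switches is at most $\hat k_{j'}$. Its rank can only grow later, so the same bound holds with its current rank.

Let $k$ belong to the last cluster, so that $\lim\nabla u_{k-1}\ge0\ge\lim\nabla u_k$. If some previously switched node lay to the right of $k$, the nearest one would satisfy $k+1\le\hat k_{j'}<Lj'+\beta$. Then (7.1) would give $\lim\nabla u_k>0$, which is impossible.

So $j'=j$, the number of the next switching, and $k\le Lj+\beta\le k+1$. By (7.2), $k=\hat k_j$. Thus the cluster is simple and lies at the prescribed node, a contradiction.

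**3.** Now Proposition 7.1 applies with $K'$ and $T'$. By item 3, the lags are at most $K_1$ up to $T'$. By item 1, Lemma 5.2, (8.1) and the continuity of $b$, we have $|M|\le K_2$ slightly beyond $T$. This contradicts the definition of $T$. Hence $T=\infty$.

**4.** Bounded lags give $|t_k-ak^2|\le C(1+|k|)$. The boundedness of $D_\infty$ gives $|p(n)-n/L|\le C$. This is (3.1).

In case P, Proposition 5.1 gives the upper bound in (3.2). The lower bound follows from (5.2) and $|z-d|\le Cs$. Since $a\to\infty$ as $h_1/c\to2$, Theorem 3.1 is proved.

In case H with rational $L$, Condition 7.1 holds for all time, so the pattern is eventually $\hat k_j$. Lemma 5.2 gives $b(t)\to b_*$, and Lemma 6.4 gives $q^+\to L/4$. Therefore
$$s(t_{\hat k_j})=Lj+b_*+o(1).$$
Theorem 3.2 is proved. ∎

## Appendix A. Heat kernels

With $\varpi(\phi)=4\sin^2(\phi/2)$, the discrete Green function is
$$\mathcal Y_n(t)=\frac1{2\pi}\int_{-\pi}^\pi\frac{1-e^{-t\varpi}}{\varpi}\,e^{in\phi}\,d\phi .$$
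It solves $\dot{\mathcal Y}_n=\Delta\mathcal Y_n+\mathbf 1_{n=0}$ with zero initial data, and is positive for $t>0$. Uniformly in $n$, for $t\ge1$,
$$|\mathcal Y_n-Y(n,t)|\le Ct^{-1/2},\qquad|\nabla\mathcal Y_n-Y_x(n+\tfrac12,t)|\le Ct^{-1},\qquad|\dot{\mathcal Y}_n-G(n,t)|\le Ct^{-3/2}.\tag{A.1}$$
For $t\le1$, both $\mathcal Y_n$ and $Y$ are bounded.

The first estimate is contained in [4, Proposition A.1]. For the second, write
$$\nabla\mathcal Y_n+\tfrac12\operatorname{sgn}(n+\tfrac12)=\frac1{2\pi}\int_{-\pi}^\pi e^{-t\varpi}\,\frac{\sin((n+\frac12)\phi)}{2\sin(\phi/2)}\,d\phi .$$
The continuous counterpart is the integral over $\mathbb R$ with $\phi^2$ in place of $\varpi$ and $\phi$ in place of $2\sin(\phi/2)$. The integrands differ by at most $C(|\phi|+t|\phi|^3)e^{-t\phi^2/3}$. The third estimate follows in the same way from $|e^{-t\varpi}-e^{-t\phi^2}|\le Ct\phi^4e^{-t\phi^2/3}$.

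Let $P(y,r)=(2\sqrt\pi)^{-1}y\,r^{-3/2}e^{-y^2/4r}$ be the Poisson kernel of the half-line. Let $P^\sigma$ be the Poisson kernel of $(0,2\sigma)$ with equal data at both ends.

**Lemma A.1.** *We have $P(y,r)\le yP_y(0,r)$, $\ P^\sigma(y,r)\le yP^\sigma_y(0,r)$, and $P^\sigma_y(0,r)\le1.9\,P_y(0,r)$.*

*Proof.* The first inequality is clear. With $\omega_l=(l+\frac12)\pi$,
$$P^\sigma(y,r)=\sum_{l\in\mathbb Z}(-1)^lP(y+2l\sigma,r)=\frac2{\sigma^2}\sum_{l\ge0}\omega_le^{-\omega_l^2r/\sigma^2}\sin\frac{\omega_ly}\sigma .$$
The second inequality follows from $\sin x\le x$.

With $v=\sigma^2/r$, the ratio $P^\sigma_y(0,r)/P_y(0,r)$ equals
$$1+2\sum_{l\ge1}(-1)^{l+1}(2l^2v-1)e^{-l^2v}=4\sqrt\pi\,v^{-3/2}\sum_{l\ge0}\omega_l^2e^{-\omega_l^2/v}.$$
The function $(2x-1)e^{-x}$ attains its maximum $2e^{-3/2}$ at $x=3/2$ and then decreases. For $v\ge3/8$, the terms with $l\ge2$ in the first series therefore have a nonpositive sum, and the ratio is at most $1+4e^{-3/2}<1.9$. For $v\le3/8$, every term of the second expression increases with $v$, so the same bound holds. ∎
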